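\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wind}{\operatorname{wind}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{rem}[1][Remark]{\par\smallskip\noindent\emph{#1.} }{\par\smallskip}

\title{Connected and disconnected cores of fast escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the core $A_R(f)$ of the fast escaping set of a transcendental entire function $f$ is either connected for all admissible $R$, or has uncountably many components for all admissible $R$. This proves a conjecture of Rippon and Stallard for these sets. We also show that, for a generic entire function, $A_R(f)$ is connected but is not a spider's web, a possibility that had been stated not to occur for all $R$ at once.
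\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, and let $M(r)=M(r,f)$ be the maximum of $|f|$ on the circle $\{|z|=r\}$. We call $R>0$ \emph{admissible} if $M(r)>r$ for all $r\geq R$, and then define
\[ A_R(f):=\{z\in\C: |f^n(z)|\geq M^n(R)\text{ for all }n\geq 0\}. \]
(The exponents denote iteration, both for $f$ and for $M$.) The union $A(f)$ of all iterated preimages of $A_R(f)$ is the \emph{fast escaping set} of Bergweiler and Hinkkanen \cite{BH}, and $A_R(f)$ is known as its \emph{core}. Both are subsets of the escaping set $I(f)=\{z:f^n(z)\to\infty\}$, whose systematic study began with Eremenko \cite{E}.

Much of what is known about the topology of $I(f)$ in general has been obtained from the core; see the survey \cite{BR}. The core is closed and all of its components are unbounded \cite{RS12}, whereas $I(f)$ may have components that are single points \cite{MRW}. In the familiar examples, one of two things happens. For exponential maps, $A_R(f)$ has uncountably many components, even though $I(f)$ is often connected \cite{J,R11}. For many other functions \cite[Theorem 1.9]{RS12}, the core is a \emph{spider's web}. This means that it is connected and contains the boundaries of an increasing sequence of bounded simply connected domains whose union is $\C$.

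Rippon and Stallard conjectured that each of the sets $I(f)$, $A(f)$ and $A_R(f)$ has uncountably many components as soon as it is disconnected \cite[Section 1 and Question 9.1]{RS19}. For the core, the strongest statement in the literature is \cite[Theorem 1.3]{RS19}.\footnote{We quote \cite{RS19} from its arXiv version.} It asserts that either $A_R(f)$ is a spider's web, or there is a dense set of values of $R$ for which $A_R(f)$ has uncountably many components. In this note we prove the conjecture for $A_R(f)$, for every $f$ and every admissible $R$. We also find that the alternative just quoted is not exhaustive.

The number of components turns out to depend only on the following property of $f$.

\begin{defn}\label{defn:exit}
An \emph{exit} for $f$ is a curve $\gamma:[0,\infty)\to\C$, with $\gamma(t)\to\infty$ as $t\to\infty$, that is disjoint from $A_R(f)$ for some admissible $R$.
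\end{defn}

\begin{rem}[Remark 1]
By Lemma \ref{lem:continua}, it is equivalent to ask for an unbounded closed connected set in the complement of some $A_R(f)$. So $f$ has no exit precisely when its cores are \emph{weak spiders' webs} in the sense of Osborne, Rippon and Stallard (see \cite[Section 1]{RS19}).
\end{rem}

\begin{rem}[Remark 2]
A curve to infinity on which $f$ is bounded is an exit. Hence every function with a finite asymptotic value has an exit, and so does every function in the Eremenko--Lyubich class. For the latter class, it is noted in \cite[Section 1]{R24} that $A_R(f)$ has uncountably many components when $R$ is large.
\end{rem}

\begin{thm}\label{thm:main}
Let $f$ be a transcendental entire function, and let $R$ be admissible.
\begin{enumerate}
\item If $f$ has no exit, then $A_R(f)$ is connected.
\item If $f$ has an exit, then every neighbourhood of every point of $\partial A_R(f)$ meets continuum many components of $A_R(f)$. Moreover, if $U$ is a component of $\C\setminus A_R(f)$, then each component of $A_R(f)$ contains at most one point that is accessible from $U$.
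\end{enumerate}
In particular, either $A_R(f)$ is connected for all admissible $R$, or it has uncountably many components for all admissible $R$.
\end{thm}

If the core is a spider's web, then there is no exit. The converse fails, and in fact it fails for most functions in the sense of Baire.

\begin{thm}\label{thm:generic}
The space of entire functions, with the topology of locally uniform convergence, has a residual subset consisting of transcendental functions $f$ with the following property. For every admissible $R$, the set $A_R(f)$ is connected but is not a spider's web.
\end{thm}

\begin{rem}[Remark 1]
The functions of Theorem \ref{thm:generic} are counterexamples to \cite[Theorem 1.3]{RS19} as stated. The argument outlined in the introduction of that paper uses the claim that $A_R(f)$ is a spider's web whenever two of its distinguished ``Eremenko points'' lie in the same component. For our functions, all points lie in the same component. By Theorem \ref{thm:main}, the statement becomes true, now for all admissible $R$, if ``spider's web'' is replaced by ``connected''. None of our proofs relies on \cite{RS19}.
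\end{rem}

\begin{rem}[Remark 2]
Here is the picture behind Theorem \ref{thm:generic}. The component of $\C\setminus A_R(f)$ containing $0$ has longer and longer fingers, so it is unbounded. However, a curve can reach a new finger only by first winding around all of the earlier ones. Each time it does so, it must return to a fixed disc, and hence it cannot tend to infinity.
\end{rem}

We rely on a separation lemma used by Rempe \cite{R11}, following Jarque \cite{J}, for exponential maps: a disconnection is witnessed by a single closed connected set in the complement. In their setting, the iterates of such a set cannot cross the continua of escaping points, so they are confined to strips, and this information can be pulled back. In Theorem \ref{thm:generic} a similar confinement, to spirals, rules out any separating set. In Theorem \ref{thm:main} we pull back one separating set to obtain a dense family of them.

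Two further ideas have precedents. For invariant Fatou components, density of the accesses to infinity, and its consequences for the Julia set, go back to Devaney and Goldberg \cite{DG}, Kisaka \cite{K} and Baker and Dom\'inguez \cite{BD}. Proposition \ref{prop:dense} is an analogue for a sequence of domains; conformal maps and prime ends were also applied to the core in \cite{RS19}. Excluding curves to infinity by forcing them to turn back infinitely often is the principle behind the examples in \cite{RRRS}, where it is applied to curves in the Julia set.

The proof of Theorem \ref{thm:generic} gives no control of growth, and we do not know whether there is such a function of finite order. We do not discuss the parts of the conjecture that concern $I(f)$ and $A(f)$.

\subsection*{Structure of the article}
Section \ref{sec:background} contains the facts about the core and about conformal maps that we need. In Section \ref{sec:closed} we study unbounded connected sets in the complement of the core. Theorems \ref{thm:main} and \ref{thm:generic} are proved in Sections \ref{sec:main} and \ref{sec:generic}, respectively.

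\subsection*{Basic notation}
We write $D(0,r)$ for the open disc of radius $r$ about $0$, and $\D=D(0,1)$. Closures and boundaries are taken in $\C$. An \emph{unbounded continuum} is an unbounded closed connected subset of $\C$. When $f$ and an admissible $R$ are given, we abbreviate $A_R:=A_R(f)$ and $R_n:=M^n(R)$. The numbers $R_n$ are admissible and increase to $\infty$. The component of $\C\setminus A_R$ that contains $D(0,R)$ is denoted by $V_R$.

\section{Fast escaping points of entire functions}\label{sec:background}

Throughout this section, $f$ is a transcendental entire function and $R$ is admissible. We use only the following properties of the core.

\begin{prop}\label{prop:properties}
\mbox{}
\begin{enumerate}
\item $A_R$ is closed and nonempty, and all of its components are unbounded. In particular, all components of $\C\setminus A_R$ are simply connected.
\item The open sets $\{z:|f^n(z)|<R_n\}$ increase with $n$, and their union is $\C\setminus A_R$.
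\item $f^{-n}(A_{R_n})=A_R$ for all $n\geq 0$, and $A_{R'}\subset A_R$ for $R'\geq R$.
\item If $0<r<R$, then $M^n(r)/R_n\to 0$ as $n\to\infty$.
\item If $C\subset\C\setminus A_R$ is connected, then $C\subset V_{R_n}$ and $f^n(C)\subset V_{R_n}$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is \cite[Theorem 1.1 and Section 2]{RS12}. The function $M$ is strictly increasing, so $|z|<r$ implies $|f(z)|<M(r)$. This gives (b) and (c).

In (d), the sequence $r_n:=M^n(r)$ is monotone, and we may assume that it tends to $\infty$. By Hadamard's three circles theorem, $\log M(e^t)$ is convex in $t$, and its slope tends to $\infty$ because $f$ is transcendental. Hence $R_{n+1}/r_{n+1}\geq (R_n/r_n)^2$ for large $n$. As $R_n/r_n>1$, the claim follows.

In (e), the connected sets $C$ and $f^n(C)$ avoid $A_{R_n}$ by (c). Both meet $D(0,R_n)$ for large $n$, the second one by (b).
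\end{proof}

A spider's web core forces $f$ to be large on loops that occur at regular intervals; compare \cite[Section 7]{RS12} and \cite{RS13}. We need this in the following form.

\begin{prop}\label{prop:noweb}
Suppose that for every $k\in\N$ there is $t>k$ such that $|f|<1$ on the real interval $[t,t+M^k(t)]$. Then $V_R$ is unbounded, and $A_R$ is not a spider's web.
\end{prop}

\begin{proof}
If $A_R$ is a spider's web, then $V_R$ is bounded. So suppose, for a contradiction, that $V_R\subset D(0,R_\ell)$ for some $\ell$. For each $n$, the set $f^n(V_R)$ is open and contained in $D(0,R_{n+\ell})$, and its boundary lies in $f^n(\partial V_R)\subset A_{R_n}$. It meets $V_{R_n}$ at $f^n(0)$, and therefore contains $V_{R_n}$. Thus
\begin{equation}\label{eqn:bounded}
V_{R_n}\subset D(0,R_{n+\ell})\qquad(n\geq 0).
\end{equation}

Take an integer $k>\max(\ell,R)$ and a corresponding $t$. Let $n\geq1$ be such that $R_{n-1}\leq t<R_n$. Since $R_{n+1}>1$, the interval $[t,t+M^k(t)]$ avoids $A_{R_n}$. It begins in $D(0,R_n)$, so it lies in $V_{R_n}$. But $M^k(t)\geq R_{n-1+k}\geq R_{n+\ell}$, which contradicts \eqref{eqn:bounded}.
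\end{proof}

\subsection*{Boundary behaviour in the disc}
The next proposition lists four classical facts.

\begin{prop}\label{prop:classical}
Let $\psi:\D\to U\subsetneq\C$ be a conformal isomorphism.
\begin{enumerate}
\item At almost every $\xi\in\partial\D$, the map $\psi$ has a finite radial limit $\psi(\xi)\in\partial U$. If an open set $O$ meets $\partial U$, then $\psi(\xi)\in O$ for a set of $\xi$ of positive measure.
\item If a curve $c:[0,1)\to U$ converges to $p\in\partial U\cup\{\infty\}$, then $\psi^{-1}\circ c$ converges to a point of $\partial\D$, at which $\psi$ has angular limit $p$.
\item (Koebe) Let $g$ be bounded and holomorphic in $\D$. Suppose that $\alpha_j\subset\D$ are curves whose diameters are bounded away from $0$, and that $\sup_{\alpha_j}|g-1|\to0$. Then $g\equiv1$.
\item Let $h$ be the Poisson integral of a finite positive measure $\mu$ on $\partial\D$. If $h$ has radial limit $0$ Lebesgue almost everywhere, then $h$ has radial limit $\infty$ at $\mu$-almost every point.
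\end{enumerate}
\end{prop}

For (a) and (b), see \cite[Chapters 1, 2 and 4]{P92}. The second statement in (a) says that harmonic measure on a simply connected domain has full support. Part (c) is contained in \cite[Corollary 9.1]{P75}. In (d), the measure $\mu$ is singular by Fatou's theorem, so its symmetric derivative is infinite $\mu$-almost everywhere; see \cite[Chapters 7 and 11]{Ru}.

\section{Closed connected sets in the complement of the core}\label{sec:closed}

We begin with the separation lemma from \cite{J,R11}.

\begin{lem}[{\cite[Lemma 3.1]{R11}}]\label{lem:separator}
If $C\subset\C$ is disconnected, then there is a closed connected set $\Gamma\subset\C\setminus C$ such that $C$ meets at least two components of $\C\setminus\Gamma$.
\end{lem}

The complement of the core is open. This allows us to pass from continua to curves, by the first part of the following standard lemma.

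\begin{lem}\label{lem:continua}
Let $\Gamma$ be an unbounded continuum.
\begin{enumerate}
\item If $O\supset\Gamma$ is open, then every point of $\Gamma$ is the starting point of a curve in $O$ that tends to $\infty$.
\item If $g$ is a nonconstant entire function, then every component of $g^{-1}(\Gamma)$ is an unbounded continuum.
\end{enumerate}
\end{lem}

\begin{proof}
For each integer $j\geq0$, cover $\Gamma\cap\{j\leq|z|\leq j+1\}$ by finitely many open discs in $O$ that are centred on this set and have radius at most $1$. Every bounded set meets only finitely many of the discs. Form a graph with the discs as vertices, joining two of them when they intersect. This graph is locally finite. It is infinite and connected because $\Gamma$ is unbounded and connected. By K\"onig's lemma, every vertex is the start of an infinite simple path. A polygonal curve that follows such a path of discs tends to $\infty$, which proves (a).

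Suppose that the closed set $g^{-1}(\Gamma)$ has a bounded component. Then this component has a bounded open neighbourhood $G$ whose boundary avoids $g^{-1}(\Gamma)$. The bounded open set $g(G)$ meets $\Gamma$, while its boundary lies in $g(\partial G)$ and hence avoids $\Gamma$. So $\Gamma\subset g(G)$, which is impossible.
\end{proof}

The heart of Theorem \ref{thm:main} is that one exit produces exits everywhere, at every level $R$.

\begin{prop}\label{prop:dense}
Suppose that $f$ has an exit, and let $R$ be any admissible radius. Let $U$ be a component of $\C\setminus A_R$, and let $\psi:\D\to U$ be a conformal isomorphism. Then the set $\Theta$ of points at which $\psi$ has radial limit $\infty$ is dense in $\partial\D$.
\end{prop}

\begin{proof}
Write $V_n:=V_{R_n}$. By Proposition \ref{prop:properties} (c) and (e), for all sufficiently large $n$ the domain $V_n$ contains both $f^n(U)$ and the given exit. We consider only such $n$. By Proposition \ref{prop:classical} (b), there is a conformal isomorphism $\psi_n:\D\to V_n$ with $\psi_n(0)=0$ that has angular limit $\infty$ at the point $1$. Define
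\[ g_n:=\psi_n^{-1}\circ f^n\circ\psi:\D\to\D,\qquad H(w):=\frac{1+w}{1-w},\qquad h_n:=\re (H\circ g_n). \]
The function $h_n$ is positive and harmonic, so it is the Poisson integral of a finite positive measure $\mu_n$. (This is an Aleksandrov--Clark measure of $g_n$.) We establish three claims.

\smallskip\noindent
\emph{Claim 1. The measures $\mu_n$ converge weakly to normalised Lebesgue measure.}

By Proposition \ref{prop:properties} (b), there are $N$ and $r<R_N$ such that $|f^N\circ\psi|\leq r$ on some neighbourhood of $0$. Since $D(0,R_n)\subset V_n$, the Schwarz lemma gives $|\psi_n^{-1}(w)|\leq|w|/R_n$ for $|w|<R_n$. On our neighbourhood, we therefore have
\[ |g_n|\leq \frac{M^{n-N}(r)}{M^{n-N}(R_N)}\qquad (n\geq N), \]
and this tends to $0$ by Proposition \ref{prop:properties} (d). By Vitali's theorem, $g_n\to0$ locally uniformly in $\D$. So $h_n\to1$ locally uniformly. Hence the total mass of $\mu_n$ tends to $1$ and all of its other Fourier coefficients tend to $0$, which proves the claim.

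\smallskip\noindent
\emph{Claim 2. We have $h_n(t\xi)\to\infty$ as $t\to1$, for $\mu_n$-almost every $\xi$.}

Suppose that $\psi$ has a finite radial limit $p$ at $\xi$. Then $p\in\partial U\subset A_R$, so $f^n(p)\in A_{R_n}$. Thus $t\mapsto f^n(\psi(t\xi))$ is a curve in $V_n$ that converges to the finite boundary point $f^n(p)$. By Proposition \ref{prop:classical} (b), $g_n(t\xi)$ converges to a point $\eta\in\partial\D$ at which $\psi_n$ has angular limit $f^n(p)$. In particular $\eta\neq1$, and so $h_n(t\xi)\to0$. The claim now follows from parts (a) and (d) of the same proposition.

\smallskip\noindent
\emph{Claim 3. If $h_n(t\xi)\to\infty$ as $t\to1$, then $\xi\in\overline{\Theta}$.}

Suppose instead that $\Theta$ contains no point within distance $\delta>0$ of $\xi$. Let $z=t\xi$ with $1-t<\delta/4$, and set $K:=h_n(z)$. Consider the horizontal half-line $L:=H(g_n(z))+[0,\infty)$. The curve $H^{-1}(L)$ tends to $1$ nontangentially, so
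\[ \Gamma:=\psi_n(H^{-1}(L))\subset V_n \]
is a curve to $\infty$ that starts at $f^n(\psi(z))$. Let $\Lambda$ be the component of $f^{-n}(\Gamma)$ containing $\psi(z)$. It is an unbounded continuum by Lemma \ref{lem:continua} (b). It avoids $A_R=f^{-n}(A_{R_n})$, and hence lies in $U$. By the definition of $L$, we have $h_n\circ\psi^{-1}\geq K$ on $\Lambda$.

By Lemma \ref{lem:continua} (a), the open set $\{y\in U: h_n(\psi^{-1}(y))>K/2\}$ contains a curve from $\psi(z)$ to $\infty$. Its preimage under $\psi$ starts at $z$ and, by Proposition \ref{prop:classical} (b), converges to a point of $\Theta$. So this preimage contains a curve of diameter at least $\delta/2$, on which
\[ |1-g_n|=\frac{2}{|H\circ g_n+1|}\leq\frac{2}{h_n}\leq\frac4K. \]
As $t\to1$, we have $K\to\infty$. Proposition \ref{prop:classical} (c) then yields $g_n\equiv1$, which is absurd. This proves Claim 3.

\smallskip
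By Claims 2 and 3, the open set $\partial\D\setminus\overline{\Theta}$ has $\mu_n$-measure zero for all large $n$. By Claim 1 it has Lebesgue measure zero, so it is empty.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For part (a), suppose that $A_R$ is disconnected, and let $\Gamma$ be given by Lemma \ref{lem:separator}. Each component of $\C\setminus\Gamma$ that meets $A_R$ contains a component of $A_R$, and is therefore unbounded. So $\Gamma$ has at least two unbounded complementary components, and cannot be compact. Thus $\Gamma$ is an unbounded continuum in the open set $\C\setminus A_R$. By Lemma \ref{lem:continua} (a), $f$ has an exit.

For part (b), suppose that $f$ has an exit. Let $U$ be a component of $\C\setminus A_R$, and let $\psi$ and $\Theta$ be as in Proposition \ref{prop:dense}. We claim the following.
\begin{itemize}
\item[($*$)] \emph{If $\psi$ has finite radial limits at two different points $\xi_1,\xi_2\in\partial\D$, then $\psi(\xi_1)$ and $\psi(\xi_2)$ belong to different components of $A_R$.}
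\end{itemize}
Indeed, as $\Theta$ is dense, there are $\theta_1,\theta_2\in\Theta$ that separate $\xi_1$ from $\xi_2$ on the circle. The radii ending at $\theta_1$ and $\theta_2$ divide $\D$ into two open sectors $S_1$ and $S_2$, where $S_i$ contains the open radius ending at $\xi_i$. The images of the two dividing radii, together with $\infty$, form a Jordan curve $J$ on the Riemann sphere, and $J\cap A_R=\emptyset$.

Each $\psi(S_i)$ is connected and avoids $J$. Both complementary components of $J$ accumulate at $\psi(0)$, so both meet $U\setminus J=\psi(S_1)\cup\psi(S_2)$. Hence $\psi(S_1)$ and $\psi(S_2)$ lie on different sides of $J$. The point $\psi(\xi_i)\in A_R$ belongs to the closure of $\psi(S_i)$ and not to $J$. So $J$ separates $\psi(\xi_1)$ from $\psi(\xi_2)$, which proves ($*$).

By Proposition \ref{prop:classical} (b), every finite boundary point that is accessible from $U$ is a radial limit of $\psi$. So ($*$) gives the statement about accessible points.

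Finally, let $O$ be an open disc centred at a point of $\partial A_R$. Then $O$ meets some component $U$ of $\C\setminus A_R$ without being contained in it, so $O$ meets $\partial U$. By Proposition \ref{prop:classical} (a), we have $\psi(\xi)\in O$ for a set of $\xi$ that has positive measure, and hence the cardinality of the continuum. By ($*$), these points $\psi(\xi)$ lie in pairwise different components of $A_R$.

The last sentence of the theorem follows because $\partial A_R\neq\emptyset$ and Definition \ref{defn:exit} does not depend on $R$. \qed

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We describe a configuration that obstructs exits, and then show that it occurs infinitely often for a generic function.

For a curve $\beta:[0,1]\to\C\setminus\{0\}$, let $\wind(\beta)\in\R$ be the net change of a continuous branch of the argument along $\beta$. By a \emph{ring} we mean a compact region bounded by two disjoint Jordan curves that both surround $0$. A curve in a ring \emph{crosses} the ring if it joins the inner boundary to the outer boundary. Twice we shall use the following fact from plane topology.
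\begin{itemize}
\item[($**$)] \emph{In a closed rectangle, a compact connected set that meets the left and right sides intersects every curve that joins the bottom to the top.}
\end{itemize}

\begin{defn}\label{defn:trap}
Let $f$ be entire and let $m,n\in\N$. An \emph{$(m,n)$-trap} for $f$ consists of a ring $X$, numbers $0<a<b$ and an integer $W>2$ with the following properties.
\begin{enumerate}
\item[(T1)] $M^n(m)<|f^n|<2M^n(m)$ on $X$.
\item[(T2)] $|f^n|<a$ on the inner boundary of $X$, and $|f^n|>b$ on the outer boundary.
\item[(T3)] $|f|<1$ on the spiral $\Sigma:=\{a^{1-s}b^se^{2\pi iWs}:0\leq s\leq1\}$.
\item[(T4)] $\sup_\alpha|\wind(f^n\circ\alpha)|<2\pi(W-2)$. Here $\alpha$ ranges over all curves in $X$ that are disjoint from some straight line segment crossing $X$.
\end{enumerate}
\end{defn}

\begin{rem}
A trap for $f$ is also a trap for all entire functions $g$ sufficiently close to $f$. For (T1)--(T3), this holds because $g^n$ and $M^n(m,g)$ depend continuously on $g$. For (T4), observe that $|g^n/f^n-1|\leq\varepsilon<1$ on $X$ implies that the windings of $g^n\circ\alpha$ and $f^n\circ\alpha$ differ by at most $2\arcsin\varepsilon$, for every curve $\alpha$ in $X$.
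\end{rem}

\begin{prop}\label{prop:noexit}
Let $f$ be a transcendental entire function. Suppose that, for every sufficiently large $m\in\N$, there are infinitely many $n$ for which $f$ has an $(m,n)$-trap. Then $f$ has no exit.
\end{prop}

\begin{proof}
Suppose that $\gamma$ is an exit. By Proposition \ref{prop:properties} (e), it lies in $V_R$ for some admissible $R>1$, and we may extend it within $V_R$ so that $\gamma(0)=0$.

Pick $p\in A_R$ and an integer $m\geq|p|$ to which the hypothesis applies. Note that $m\geq R$. Also pick $z_0\in A_{m+1}$, and let $t_0$ be so large that $|\gamma(t)|>|z_0|$ for all $t\geq t_0$. By Proposition \ref{prop:properties} (b) and (d), all large $n$ satisfy
\begin{equation}\label{eqn:largen}
|f^n|<R_n\leq M^n(m)\ \text{ on }\gamma([0,t_0])
\qquad\text{and}\qquad |f^n(z_0)|>2M^n(m).
\end{equation}
Fix such an $n$ for which there is an $(m,n)$-trap $(X,a,b,W)$.

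By (T1) and \eqref{eqn:largen}, the set $\gamma([0,t_0])$ avoids $X$. Since it contains $0$, it lies in the bounded component of $\C\setminus X$. Hence $\gamma|_{[t_0,\infty)}$ has a subcurve that crosses $X$. By (T2), this in turn has a subcurve $\alpha$ such that $\beta:=f^n\circ\alpha$ runs from $\{|w|=a\}$ to $\{|w|=b\}$ within the annulus $Y:=\{a\leq|w|\leq b\}$.

By (T1), \eqref{eqn:largen} and the maximum principle, $z_0$ lies in the unbounded component of $\C\setminus X$. So the segment $[0,z_0]$ contains a segment that crosses $X$. By the choice of $t_0$, the curve $\alpha$ is disjoint from this segment. Thus (T4) gives
\begin{equation}\label{eqn:upper}
|\wind(\beta)|<2\pi(W-2).
\end{equation}

We now use the spiral to obtain the opposite inequality. By (T1) and (T2), we have $|f^n(p)|\leq M^n(m)<a$. The component of $A_{R_n}$ containing $f^n(p)$ is an unbounded continuum, so it contains a compact connected set $\Phi\subset Y$ that meets both boundary circles of $Y$. On $\Phi$ we have $|f|\geq R_{n+1}>1$, so $\Phi\cap\Sigma=\emptyset$ by (T3). Moreover, $\beta$ avoids $\Phi$, because $\gamma$ avoids $A_R=f^{-n}(A_{R_n})$.

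Consider the universal covering
\[ [0,1]\times\R\to Y;\qquad (s,y)\mapsto a^{1-s}b^se^{2\pi i(Ws+y)}. \]
For each $j\in\Z$, it maps $[0,1]\times(j,j+1)$ homeomorphically onto $Y\setminus\Sigma$. So the rectangle $[0,1]\times[j,j+1]$ contains a lift of $\Phi$ that meets its left and right sides. A lift of $\beta$ avoids all of these sets. By ($**$), the range of its $y$-coordinate contains no interval $[j,j+1]$ with $j\in\Z$, and hence has length less than $2$. Its $s$-coordinate runs from $0$ to $1$. Therefore $\wind(\beta)>2\pi(W-2)$, which contradicts \eqref{eqn:upper}.
\end{proof}

To construct traps, we use the fact that a polynomial winds only a bounded amount along a straight line.

\begin{lem}\label{lem:polynomial}
Let $F$ be a polynomial of degree $q\geq1$. Let $|F(0)|<a_0<b_0$, and suppose that $F$ has no critical values in $Y_0:=\{a_0\leq|w|\leq b_0\}$. Then there is a ring $X\subset F^{-1}(Y_0)$ such that $|F|=a_0$ on its inner boundary, $|F|=b_0$ on its outer boundary, and
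\[ |\wind(F\circ\alpha)|\leq3\pi q \]
for every curve $\alpha$ in $X$ that is disjoint from some straight line segment crossing $X$.
\end{lem}

\begin{proof}
The component $G$ of $\{|F|<b_0\}$ containing $0$ is a Jordan domain, by the maximum principle and because $F$ has no critical values of modulus $b_0$. Set $X:=\{z\in\overline{G}:|F(z)|\geq a_0\}$. Then $F:X\to Y_0$ is an unbranched covering, of some degree $d\leq q$. Each component of $X$ is a closed annulus with one boundary curve over $\{|w|=b_0\}$, and the only such curve is $\partial G$. So $X$ is a single closed annulus. It is a ring because $0\in G\setminus X$.

A branch of $\log F$ identifies the universal cover of $X$ with the strip $[\log a_0,\log b_0]\times\R$. The deck group is generated by the vertical translation by $2\pi d$. Let $\sigma$ be a segment crossing $X$. The argument of each linear factor of $F$ varies by less than $\pi$ on $\sigma$. Hence there is $\theta\in\R$ such that each rectangle
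\[ [\log a_0,\log b_0]\times I_j,\qquad I_j:=[\theta,\theta+\pi q]+2\pi dj\quad(j\in\Z), \]
contains a lift of $\sigma$, which joins its left and right sides. If $\alpha$ avoids $\sigma$, then by ($**$) the range of the second coordinate on a lift of $\alpha$ contains none of the intervals $I_j$. So this range has length at most $\pi q+2\pi d\leq3\pi q$.
\end{proof}

Let $\mathcal{E}$ denote the space of entire functions, which is a Baire space. For $m\in\N$, consider its open subset
\[ \mathcal{O}_m:=\{f\in\mathcal{E}: M(m,f)>m\text{ and }M(m,f)>2M(m/2,f)\}. \]
If $f\in\mathcal{O}_m$, then $M(r,f)/r$ is increasing for $r\geq m$, by the convexity of $\log M(e^t,f)$. Hence $M^n(m,f)$ increases to $\infty$. Every transcendental entire function belongs to $\mathcal{O}_m$ for all large $m$.

\begin{prop}\label{prop:traps}
Let $m,k\in\N$. The set $\mathcal{T}_{m,k}$ of those $f\in\mathcal{O}_m$ that have an $(m,n)$-trap for some $n\geq k$ is open and dense in $\mathcal{O}_m$.
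\end{prop}

\begin{proof}
The set is open by the remark after Definition \ref{defn:trap}. Polynomials of degree at least $2$ are dense in $\mathcal{O}_m$. So let $P\in\mathcal{O}_m$ be such a polynomial, and let $T\geq m$. It suffices to find elements of $\mathcal{T}_{m,k}$ that are arbitrarily close to $P$ on $\overline{D(0,T)}$.

Choose $r_0\geq T$ such that $|P(z)|\geq8|z|$ whenever $|z|\geq r_0$. Fix $n\geq k$ with $M^{n-1}(m,P)\geq r_0$, and set
\[ \rho:=M^n(m,P)\geq 8r_0,\qquad F:=P^n,\qquad q:=\deg F,\qquad W:=2q+2. \]
Since $F$ has only finitely many critical values, we can choose
\[ \rho<a_0<a<b<b_0<2\rho \]
such that none of them has modulus in $[a_0,b_0]$. We have $|F(0)|\leq\rho$, so Lemma \ref{lem:polynomial} provides a ring $X$. Let $\Sigma$ be the spiral determined by $a$, $b$ and $W$ as in (T3).

If $|P^j(z)|>\rho/4$ for some $j<n$, then $|F(z)|>2\rho$ by the choice of $r_0$. Hence
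\[ P^j(X)\subset\overline{D(0,\rho/4)}\qquad\text{and}\qquad M^j(m,P)\leq\rho/8\qquad(0\leq j<n). \]
Set $B:=\overline{D(0,\rho/2)}$. It follows that $f^n\to F$ uniformly on $X$, and that $M^n(m,f)\to\rho$, as $\sup_B|f-P|\to0$.

Consequently, if $f$ is sufficiently close to $P$ on $B$, then $f\in\mathcal{O}_m$, conditions (T1) and (T2) hold, and $|f^n/F-1|\leq1/2$ on $X$. By Lemma \ref{lem:polynomial}, the supremum in (T4) is then at most
\[ 3\pi q+\frac{\pi}{3}<4\pi q=2\pi(W-2), \]
so (T4) holds as well.

Only (T3) remains. The arc $\Sigma$ is disjoint from the disc $B$, and $B\cup\Sigma$ has connected complement. By Runge's theorem, there are entire functions that are arbitrarily close to $P$ on $B$ and satisfy $|f|<1$ on $\Sigma$. As $T\leq\rho/2$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For $k\in\N$, let $\mathcal{L}_k$ be the set of $f\in\mathcal{E}$ for which there is $t>k$ with $|f|<1$ on $[t,t+M^k(t,f)]$. This set is open, since $M^k(t,f)$ is continuous in $f$. It is dense, since it contains $z\mapsto P(z)e^{-\varepsilon z}$ for every polynomial $P$ and every $\varepsilon>0$.

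Remove from $\mathcal{E}$ all polynomials, the sets $\mathcal{E}\setminus\mathcal{L}_k$, and the sets $\mathcal{O}_m\setminus\mathcal{T}_{m,k}$, for all $m,k\in\N$. The polynomials form a countable union of finite-dimensional subspaces, each of which is nowhere dense. The other sets are nowhere dense by the above and by Proposition \ref{prop:traps}. So what remains is residual.

Let $f$ belong to this residual set, and let $R$ be admissible. By Proposition \ref{prop:noweb}, $A_R(f)$ is not a spider's web. For every large $m$ we have $f\in\mathcal{O}_m$, and hence $f\in\mathcal{T}_{m,k}$ for all $k$. So $f$ has no exit by Proposition \ref{prop:noexit}, and $A_R(f)$ is connected by Theorem \ref{thm:main} (a).
\end{proof}

\end{document}
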